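\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\F}{\mathcal F}
\newcommand{\wF}{\widehat{\mathcal F}}
\newcommand{\wS}{\widehat S}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}

\title{Many Diverse Solutions and Long Time Windows\\
with Diversity as the Only Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

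\begin{document}
\maketitle

\begin{abstract}
Parameterized algorithms for finding $k$ solutions at pairwise Hamming
distance at least $\ell$ usually take time exponential in $k$. We give an
approximation scheme that is polynomial in $k$ and fixed-parameter tractable
in $\ell$ alone. It is deterministic and applies to every problem whose
solutions admit linear optimization, including perfect matchings in general
graphs and common bases of two matroids. If $k$ solutions at distance $\ell$
exist, it finds $k^{1-\eps}$ solutions at distance $(1-\eps)\ell$, and it also
finds $k$ solutions at distance $(1/2-\eps)\ell$. Both results extend to
multistage problems with arbitrarily long time windows. We show that the
factor $1/2$ is optimal unless $\mathrm P=\mathrm{NP}$. In the oracle model,
neither the loss in distance nor an exponential dependence on $\ell$ can be
avoided.
\end{abstract}

\section{Introduction}

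A task that recurs every day should often not be solved in the same way every
day: routes become predictable, and the same machines or people carry all the
load. Kellerhals, Renken, and Zschoche~\cite{KRZ} model this by requiring
solutions of consecutive stages to differ in at least $\ell$ elements. They
give a general method for proving fixed-parameter tractability in $\ell$.
Their model still permits alternating between two solutions forever, and they
propose \emph{time windows} for further study: each solution should be far from
its $\delta$ predecessors.

If the instance never changes, this asks for $k=\delta+1$ pairwise distant
solutions, the basic problem in the study of solution diversity~\cite{Baste}.
It is fixed-parameter tractable in $k+\ell$ for matroid bases and, using
randomization, for perfect matchings~\cite{FGPPS,EKW}. Kumabe~\cite{Kumabe}
unified such results in an oracle framework; see~\cite{Ashok} for a more recent
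framework. Polynomial-time approximations are known for the \emph{sum} of the
distances~\cite{Hanaka,Gao}, an objective that tolerates nearly identical
pairs. For the minimum distance, Austrin et al.~\cite{Austrin} give
exponential-time approximations. We are not aware of an earlier general
framework that guarantees a minimum distance, is polynomial in $k$, and is
fixed-parameter tractable in $\ell$.

We use the notation of~\cite{KRZ}. An instance $I$ of a problem $\Pi$ has a
base set $\BB(I)$ and a family of solutions $\RR(I)\subseteq 2^{\BB(I)}$. The
\emph{distance} of two sets is $d(A,B):=|A\sd B|$.

\begin{quote}
\textsc{Windowed Diverse Multistage $\Pi$}\\[2pt]
\textbf{Input:} Instances $I_1,\dots,I_\tau$ of $\Pi$ and integers
$\delta,\ell\ge1$.\\
\textbf{Question:} Are there $S_i\in\RR(I_i)$ with $d(S_i,S_j)\ge\ell$ whenever
$0<|i-j|\le\delta$?
\end{quote}

\paragraph{Our contributions.}
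We remove the number of solutions, and the window length, from the parameter.
The only requirement is that a maximum-weight solution can be found for weights
in $\{-1,0,1\}$. For a single instance, we obtain the following.

\begin{theorem}\label{thm:main}
Suppose that maximum-weight solutions of $\Pi$ for weights in $\{-1,0,1\}$ can
be found in polynomial time. Let $0<\eps<1/2$, and let $I$ be an instance that
has $k$ solutions at pairwise distance at least $\ell$. Given
$I,k,\ell,\eps$, one can deterministically compute
\begin{enumerate}[(a)]
\item $k$ solutions at pairwise distance at least $(1/2-\eps)\ell$, in
$(1/\eps)^{O(\ell)}k^{O(1/\eps)}|I|^{O(1)}$ time;
\item at least $k^{1-\eps}$ solutions at pairwise distance at least
$(1-\eps)\ell$, in $f(\ell,\eps)\,k^{O(1/\eps)}|I|^{O(1)}$ time for a
computable function $f$.
\end{enumerate}
\end{theorem}

The proof replaces the solution family by a small subfamily that can stand in
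for it against any $k$ sets. Exact subfamilies of this kind are the diverse
representatives of~\cite{KRZ} (for $k=2$) and the max-distance sparsifiers
of~\cite{Kumabe}. They can require $\binom{k+\ell-1}{\ell-1}$ members, so they
cannot yield Theorem~\ref{thm:main}. In Section~\ref{sec:framework} we show
that an additive error of $\eps\ell$ lowers the exponent of $k$ to $O(1/\eps)$.
The remaining sections use this as follows.

\emph{Time windows (Section~\ref{sec:windows}).}
We prove multistage versions of both parts of Theorem~\ref{thm:main}. Part~(b)
needs a geometric fact. Among any $N$ sets there is one whose open
$\ell$-neighborhood contains at most $(2^{O(\ell)}\log 2N)^\ell$ of them that
are pairwise at distance at least $\ell$. This bound does not depend on the
size of the base set.

\emph{Matchings, matroids, and more (Section~\ref{sec:examples}).}
Our requirement follows from an algorithm for the exact colored problem used
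in~\cite{KRZ}, and we do not need the exact extension oracle of~\cite{Kumabe}.
Hence we cover common bases of arbitrary matroids, and our algorithms for
perfect matchings are deterministic.

\emph{Hardness (Section~\ref{sec:hardness}).}
If all $k$ solutions are required, then beating the factor $1/2$ is NP-hard for
constant $\ell$, already for bipartite perfect matchings. If the full distance
$\ell$ is required, then finding even $k^{2/3}$ solutions takes
$k^{\Omega(\ell)}$ calls to the optimization algorithm. Any constant
approximation of the distance takes $2^{\Omega(\ell)}$ calls, already for
$k=3$.

\section{Preliminaries}

We write $[n]:=\{1,\dots,n\}$, and logarithms are binary. For a set $Z$, let
$d_Z(A,B):=|(A\sd B)\cap Z|$. This function satisfies the triangle inequality
and is at most $d(A,B)$. A family is \emph{$\lambda$-separated} if any two of
its members have distance at least $\lambda$. Throughout, $\eps$ is rational
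and $0<\eps<1/2$. We use two standard results.

\begin{lemma}[Naor and Naor~\cite{NN}; Alon et al.~\cite{AGHP}]\label{lem:nn}
Given $t\ge2$, $m\ge1$, and $0<\eta\le1/2$, one can construct a multiset of
$(m\log t/\eta)^{O(1)}$ strings in $\{0,1\}^t$, in time polynomial in $t$ and
this bound, with the following property. For every $j\le m$, a uniformly chosen
string has any prescribed values in any $j$ positions with probability within
$\eta$ of $2^{-j}$.
\end{lemma}

\begin{lemma}[Erd\H{o}s and Rado~\cite{ER}]\label{lem:sunflower}
Every family of more than $s!\,p^s$ distinct sets of size $s$ contains $p$ sets
of the form $K\cup Q_1,\dots,K\cup Q_p$, where $K,Q_1,\dots,Q_p$ are pairwise
disjoint.
\end{lemma}

\section{The General Framework}\label{sec:framework}

Fix an instance $I$. Let $U:=\BB(I)$, $\F:=\RR(I)$, and $n:=|U|\le|I|$. We may
assume that $n\ge4$.

\begin{assumption}\label{ass}
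There is a polynomial-time algorithm, called the \emph{oracle}, that is given
an instance $I$ of $\Pi$ and weights $w\colon\BB(I)\to\{-1,0,1\}$, and returns a
solution of maximum total weight or reports that $\RR(I)=\emptyset$.
\end{assumption}

A slower oracle just multiplies our time bounds by its own running time. We use
the oracle in one way only. For $B,Z\subseteq U$, put weight $1$ on $Z\cap B$,
weight $-1$ on $Z\setminus B$, and weight $0$ elsewhere. Then a set $S$ has
weight $|Z\cap B|-d_Z(S,B)$. So one call finds a solution that minimizes
$d_Z(S,B)$.

\begin{definition}\label{def:rep}
A subfamily $\wF\subseteq\F$ is a \emph{$(k,\ell,\eps)$-representative} of $\F$
if for every $S\in\F$ and all finite sets $A_1,\dots,A_k$ there is an
$\wS\in\wF$ with
\[
d(\wS,A_i)\ \ge\ \min\{d(S,A_i),\ell\}-\eps\ell\qquad\text{for all }i\in[k].
\]
\end{definition}

The sets $A_i$ may repeat, so the property also holds for fewer than $k$ sets.
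It suffices to check it for $A_i\subseteq U$, because elements outside $U$ add
equally to both distances. This section proves the following.

\begin{theorem}\label{thm:rep}
Under Assumption~\ref{ass}, a $(k,\ell,\eps)$-representative of $\RR(I)$ of size
\[
(1/\eps)^{O(\ell)}\,k^{O(1/\eps)}\,(\log n)^{O(1)}
\]
can be computed deterministically in
$(1/\eps)^{O(\ell)}k^{O(1/\eps)}|I|^{O(1)}$ time.
\end{theorem}

The overall plan follows~\cite{KRZ,FGPPS,Kumabe}: either collect many distant
solutions, or cover $\F$ by a few small balls and treat each ball separately.
We carry out both steps with a single construction.

\begin{description}
\item[Nearby solutions.] Suppose that an unknown solution $S$ is close to a
known set $C$. We flip a sparse random set of elements of $C$, hoping that it
contains $S\sd C$, and ask for the solution nearest to the result. This is a
form of random separation~\cite{CCC,FLPS}. If the additional flips had to avoid
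all $k$ sets $S\sd A_i$, the flipping probability would have to be below $1/k$.
We tolerate about $\eps\ell$ flips in each of these sets, so a probability of
about $\eps k^{-2/(\eps\ell)}$ is small enough.
\item[Distant solutions.] If $S$ is far from all known solutions, we ignore
elements of $U$ one at a time until $S$ becomes moderately close to one of
them. Then the first case applies.
\end{description}

We begin by constructing the sets of flipped elements.

\begin{lemma}\label{lem:flips}
Let $k\ge1$ and $1\le q\le r$ be integers. There is a family
$\WW\subseteq2^U$ of size $(2r/q)^{O(r)}k^{O(r/q)}(\log n)^{O(1)}$, computable
in time polynomial in $n$ and this bound, with the following property. For
every $Y\subseteq U$ with $|Y|\le r$ and all
$D_1,\dots,D_k\subseteq U\setminus Y$, some $W\in\WW$ satisfies
\[
Y\subseteq W\qquad\text{and}\qquad
|W\cap D_i|<q\cdot\max\Bigl\{1,\frac{|D_i|}{4r}\Bigr\}\quad\text{for all }i\in[k].
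\]
\end{lemma}

\begin{proof}
Let $b$ be the least integer with $2^b\ge64(r/q)k^{1/q}$. Put $p:=2^{-b}$ and
$m:=b(r+q)$. Apply Lemma~\ref{lem:nn} with $t=bn$ and $\eta=2^{-m-1}$, and give
each element of $U$ its own $b$ positions. A string defines the set $W$ of
those elements whose positions are all $1$. Let $\WW$ consist of these sets.
The bounds on size and time follow from $2^m\le(128(r/q)k^{1/q})^{2r}$.

Choose a string uniformly at random. Every $X\subseteq U$ with $|X|\le r+q$
satisfies
\[
\tfrac12p^{|X|}\le\Pr[X\subseteq W]\le\tfrac32p^{|X|}.
\]
So the event $Y\subseteq W$ has positive probability. Conditioned on it, each
$q$-element subset of $U\setminus Y$ lies in $W$ with probability at most
$3p^q$.

Fix $i$ and let $h:=\lceil q\max\{1,|D_i|/(4r)\}\rceil$. Then $h\ge q$ and
$|D_i|/h\le4r/q$. If the required inequality fails for $i$, then $W\cap D_i$
has at least $\binom hq\ge(h/q)^q$ subsets of size $q$. By Markov's inequality,
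the conditional probability of this is at most
\[
\frac{3p^q\binom{|D_i|}{q}}{(h/q)^q}
\le3\Bigl(\frac{ep|D_i|}{h}\Bigr)^q
\le3\Bigl(\frac{4epr}{q}\Bigr)^q
\le\frac3k\Bigl(\frac e{16}\Bigr)^q<\frac1k.
\]
A union bound over $i\in[k]$ shows that a suitable $W$ exists.
\end{proof}

For $C,Z\subseteq U$, we define a list $\LL(C,Z)\subseteq\F$. For every
$W\in\WW$, it contains one solution minimizing $d_Z(\,\cdot\,,C\sd W)$.
Computing the list takes $|\WW|$ oracle calls.

\begin{lemma}\label{lem:local}
Let $S\in\F$ satisfy $d_Z(S,C)\le r$, and let $A_1,\dots,A_k\subseteq U$. Then
some $\wS\in\LL(C,Z)$ satisfies
\[
d(\wS,A_i)\ \ge\ \min\{d_Z(S,A_i),r\}-2(q-1)\qquad\text{for all }i\in[k].
\]
\end{lemma}

\begin{proof}
Put $Y:=(S\sd C)\cap Z$, $X_i:=(S\sd A_i)\cap Z$, and $D_i:=X_i\setminus Y$.
Take $W$ from Lemma~\ref{lem:flips}. Let $B:=C\sd W$, and let $\wS$ be the
solution listed for $W$.

Since $Y\subseteq W$, the elements of $Z$ on which $B$ and $S$ differ form the
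set $E:=(W\cap Z)\setminus Y$. Hence those on which $B$ and $A_i$ differ form
the set $E\sd X_i$. Moreover, $E\cap X_i=W\cap D_i$, and the choice of $\wS$
gives $d_Z(\wS,B)\le d_Z(S,B)=|E|$. By the triangle inequality,
\[
d(\wS,A_i)\ \ge\ d_Z(B,A_i)-d_Z(\wS,B)\ \ge\ |E\sd X_i|-|E|
\ =\ |X_i|-2|W\cap D_i|.
\]
If $|D_i|\le4r$, then $|W\cap D_i|\le q-1$, and the claim follows from
$|X_i|=d_Z(S,A_i)$. Otherwise, $|W\cap D_i|<|D_i|/4$ because $q\le r$. As
$|X_i|\ge|D_i|$, the right-hand side then exceeds $|D_i|/2>r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Use Lemma~\ref{lem:flips} with $r:=3\ell$ and $q:=\lfloor\eps\ell/2\rfloor+1$.
Then $q\le r$, $2(q-1)\le\eps\ell$, and $r/q\le6/\eps$. Thus
$|\WW|\le(1/\eps)^{O(\ell)}k^{O(1/\eps)}(\log n)^{O(1)}$. Order $U$
arbitrarily, and let $Z_j$ consist of its first $j$ elements.

If $\F$ is empty, we output $\emptyset$. Otherwise, we start with a family $\CC$
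containing one arbitrary solution. As long as $|\CC|\le k$, we search the lists
$\LL(C,Z_j)$, for $C\in\CC$ and $j\in[n]$, for a solution at distance at least
$2\ell$ from every member of $\CC$. If there is one, we add it to $\CC$. If
there is none, we stop. The procedure ends in one of two ways.

\begin{description}
\item[Case 1: $|\CC|=k+1$.] We output $\CC$. It is $2\ell$-separated, so each
$A_i$ has distance less than $\ell$ from at most one member. Hence some member
has distance at least $\ell$ from all of $A_1,\dots,A_k$.

\item[Case 2: $|\CC|\le k$.] We claim that every solution has distance less
than $3\ell$ from some member of $\CC$. Suppose that $S$ does not. The quantity
$\min_{C\in\CC}d_{Z_j}(S,C)$ is $0$ for $j=0$, is at least $3\ell$ for $j=n$,
and grows by at most one in each step. So it equals $3\ell$ for some $j$. Let
$C$ attain this minimum. Apply Lemma~\ref{lem:local} to $S$, $C$, and $Z_j$,
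with the members of $\CC$ as the sets $A_i$. It gives a solution in
$\LL(C,Z_j)$ at distance at least $3\ell-\eps\ell\ge2\ell$ from all members of
$\CC$. Then the procedure would not have stopped, which proves the claim.

We output $\bigcup_{C\in\CC}\LL(C,U)$. By the claim and Lemma~\ref{lem:local}
with $Z=U$, this is a $(k,\ell,\eps)$-representative.
\end{description}

The output has at most $\max\{k+1,k|\WW|\}$ members. We compute at most $kn$
lists, so the time bound follows as well.
\end{proof}

In particular, solutions can be listed while skipping small variations of those
already seen.

\begin{corollary}
Under Assumption~\ref{ass}, one can list a $(1-\eps)\ell$-separated family of
solutions such that every solution has distance less than $\ell$ from a listed
one. After $j\ge1$ outputs, the algorithm produces the next output or halts
within $(1/\eps)^{O(\ell)}j^{O(1/\eps)}|I|^{O(1)}$ time.
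\end{corollary}

\begin{proof}
Begin with any solution. After $j$ outputs, search a
$(j,\ell,\eps)$-representative for a solution at distance at least
$(1-\eps)\ell$ from all of them. If there is none, then by
Definition~\ref{def:rep} no solution has distance at least $\ell$ from all of
them.
\end{proof}

\section{Application: Time Windows}\label{sec:windows}

Let $J=((I_i)_{i=1}^\tau,\delta,\ell)$ be an instance of \textsc{Windowed
Diverse Multistage $\Pi$}. Let $n\ge4$ bound the sizes of its base sets. A
\emph{$\lambda$-diverse schedule} consists of a set $T\subseteq[\tau]$ of
\emph{served} stages and solutions $S_i\in\RR(I_i)$, $i\in T$, such that
$d(S_i,S_j)\ge\lambda$ for all $i,j\in T$ with $0<|i-j|\le\delta$. Let
$\mathrm{OPT}$ be the largest number of stages served by an $\ell$-diverse
schedule. Thus $J$ is a yes-instance exactly if $\mathrm{OPT}=\tau$.

\begin{theorem}\label{thm:windows}
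Under Assumption~\ref{ass}, the following can be computed deterministically.
\begin{enumerate}[(a)]
\item If every $I_i$ has an $\ell$-separated family of $\delta+1$ solutions: a
$(1/2-\eps)\ell$-diverse schedule serving all stages, in
$(1/\eps)^{O(\ell)}\delta^{O(1/\eps)}|J|^{O(1)}$ time. Each solution is chosen
without looking at later stages.
\item For every $J$: a $(1-\eps)\ell$-diverse schedule serving at least
$\delta^{-\eps}\cdot\mathrm{OPT}$ stages, in
$f(\ell,\eps)\,\delta^{O(1/\eps)}|J|^{O(1)}$ time for a computable function $f$.
\item For every $J$: a $(1-\eps)\ell$-diverse schedule serving at least
$\mathrm{OPT}$ stages, in
$\bigl((1/\eps)^{\ell}\delta^{1/\eps}\bigr)^{O(\delta)}|J|^{O(1)}$ time.
\end{enumerate}
\end{theorem}

For $k\ge2$, Theorem~\ref{thm:main} follows from (a) and (b) by taking $\tau=k$
copies of $I$ and $\delta=k-1$. For $k=1$ it is trivial. Since distances are
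integers, part~(c) with $\eps=1/(3\ell)$ also solves the time-window problem
proposed in~\cite{KRZ} exactly, in FPT time for the parameter $\delta+\ell$.

The proof of Theorem~\ref{thm:windows} is at the end of this section. Part~(a)
uses the classical greedy rule for dispersion~\cite{RRT}. For part~(b), an
arbitrary greedy choice is not good enough. One set can be close to unboundedly
many sets that are far from each other, and choosing it would exclude them all.
The next lemma finds a choice that excludes few.

\begin{lemma}\label{lem:sparse}
Let $\PP$ be a family of $N\ge1$ finite sets and let $\lambda\ge1$ be an
integer. In time $2^\lambda$ times a polynomial in the input size, one can find
an $X\in\PP$ with the following property. Every $\lambda$-separated subfamily of
$\PP$ has at most $(2^{O(\lambda)}\log2N)^\lambda$ members at distance less
than $\lambda$ from $X$.
\end{lemma}

The proof shows that otherwise a random walk on $\PP$ would move away from its
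start so quickly that it had more than $N$ possible endpoints. This is in the
spirit of the known relation between speed and entropy of random
walks~\cite{LP}, but we use no result from that theory.

\begin{proof}
A \emph{star} at $X\in\PP$ consists of pairwise disjoint sets $K,Q_1,\dots,Q_p$
such that, for every $j\in[p]$,
\[
X\sd(K\cup Q_j)\in\PP,\qquad|K\cup Q_j|<\lambda,\qquad|Q_j|>|K|.
\]
We call $K$ the \emph{core} and the $Q_j$ the \emph{petals}. Put
$t:=\lfloor\log N\rfloor+1$ and $L:=\lambda t(4^\lambda+1)$.

\medskip\noindent
\textbf{Step 1: Some member of $\PP$ has no star with $L$ petals.}
Suppose otherwise, and fix such a star at every member. We define a random walk
$X_0,\dots,X_t$ on $\PP$, with $X_0$ fixed. In each step, consider the star at
the current set. Choose uniformly one of its petals that contains no element
flipped in an earlier step. Then flip the core and this petal. Fewer than
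$\lambda t$ elements have been flipped before, so at least
$L-\lambda t=\lambda t4^\lambda$ petals are available.

An element of a chosen petal is flipped for the first time in that step, and it
can be flipped again only as part of a later core. Each chosen petal is larger
than the core used with it. Therefore at least $t$ elements of chosen petals
belong to $X_0\sd X_t$. As petals have fewer than $\lambda$ elements, at least
$t/\lambda$ of the chosen petals meet $X_0\sd X_t$.

Now fix a possible endpoint $X'$ and put $D:=X_0\sd X'$. Then
$|D|\le\lambda t$, so at most $\lambda t$ petals of any star meet $D$. Whatever
the earlier steps were, the next petal meets $D$ with probability at most
$4^{-\lambda}$. A union bound over all sets of $\lceil t/\lambda\rceil$ steps
gives
\[
\Pr[X_t=X']\ \le\ 2^t\cdot(4^{-\lambda})^{t/\lambda}\ =\ 2^{-t}\ <\ 1/N.
\]
This is impossible, since there are at most $N$ endpoints.

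\medskip\noindent
\textbf{Step 2: Finding a member with only small stars.}
For every $X\in\PP$, enumerate the at most $2^\lambda N$ sets $K$ contained in
some $X\sd Y$ with $Y\in\PP$ and $d(X,Y)<\lambda$. For each of them, greedily
build an inclusion-maximal star at $X$ with core $K$. By Step~1, there is an $X$
for which all these stars have fewer than $L$ petals. We return this $X$.

Consider any star at $X$. By maximality, each of its petals meets a petal of the
greedy star with the same core. The petals of the greedy star contain fewer
than $\lambda L$ elements in total. So every star at $X$ has fewer than
$\lambda L$ petals.

\medskip\noindent
\textbf{Step 3: Counting.}
Suppose that, for some $s<\lambda$, a $\lambda$-separated subfamily has more
than $s!(\lambda L)^s$ members $Y$ with $d(X,Y)=s$. By
Lemma~\ref{lem:sunflower}, $\lambda L$ of the sets $X\sd Y$ have the form
$K\cup Q_j$ with all parts pairwise disjoint. The $Q_j$ have a common size
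$a=s-|K|$, and the corresponding members have pairwise distance $2a$. Hence
$2a\ge\lambda>a+|K|$, that is, $a>|K|$. This is a star with $\lambda L$ petals,
contradicting Step~2. The number of members at distance less than $\lambda$
from $X$ is therefore at most
\[
\sum_{s=0}^{\lambda-1}s!(\lambda L)^s\le(\lambda^2L)^\lambda
=(2^{O(\lambda)}\log2N)^\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:windows}]
\textbf{(a)} At stage $i$, consider the at most $\delta$ solutions chosen in the
preceding $\delta$ stages. Each has distance less than $\ell/2$ from at most one
member of an $\ell$-separated family. So some solution of $I_i$ has distance at
least $\ell/2$ from all of them. Hence a $(\delta,\ell,\eps)$-representative of
$\RR(I_i)$ contains a solution at distance at least $\ell/2-\eps\ell$ from all
of them. We compute the representative by Theorem~\ref{thm:rep} and choose such
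a solution.

\medskip
For the other two parts, compute a $(2\delta,\ell,\eps/2)$-representative
$\wF_i$ of each $\RR(I_i)$. Their sizes are at most some
$M=(1/\eps)^{O(\ell)}\delta^{O(1/\eps)}(\log n)^{O(1)}$. Put
$\lambda:=\lceil(1-\eps)\ell\rceil$.

Take an $\ell$-diverse schedule serving a set $T$ of $\mathrm{OPT}$ stages. Go
through the stages $i\in T$ once, and replace $S_i$ by a member of $\wF_i$ using
Definition~\ref{def:rep}. The sets it must stay away from are the current
solutions of the at most $2\delta$ other stages $j\in T$ with $|i-j|\le\delta$.
For each such pair $i,j$, the value $\min\{d(S_i,S_j),\ell\}$ starts at $\ell$.
It is affected by two replacements, and each lowers it by at most
$\eps\ell/2$. So there is a $\lambda$-diverse schedule serving $T$ that uses
only members of the representatives. We call it the \emph{reference schedule}.

\medskip\noindent
\textbf{(c)} We find a largest $\lambda$-diverse schedule within the
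representatives by dynamic programming. A state records, for each of the last
$\delta$ stages, the chosen member or that the stage is not served. Its value is
the largest number of stages served so far. A transition may append a solution
only if it has distance at least $\lambda$ from all recorded ones. The reference
schedule shows that the result serves at least $\mathrm{OPT}$ stages. The time
is $(M+1)^{\delta+1}|J|^{O(1)}$. This is within the stated bound, because
$(\log n)^a\le(2a)^an$ for every integer $a\ge1$.

\medskip\noindent
\textbf{(b)} Cut $[\tau]$ into blocks of $\delta+1$ consecutive stages, where
the last block may be shorter. In each block, start with all pairs $(i,X)$ such
that $i$ is in the block and $X\in\wF_i$. While pairs remain, apply
Lemma~\ref{lem:sparse} to the family of sets that occur in them. Select a
remaining pair $(i,X)$ whose set $X$ is the one returned. Then delete all pairs
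$(j,Y)$ with $j=i$ or $d(X,Y)<\lambda$.

The selected sets of a block are $\lambda$-separated and belong to different
stages. The reference schedule is also $\lambda$-separated within the block.
Hence each round deletes at most $\Lambda+1$ of its pairs, where
\[
\Lambda=\bigl(2^{O(\ell)}\log(2(\delta+1)M)\bigr)^{\ell}.
\]
So we select at least $\mathrm{OPT}/(\Lambda+1)$ pairs in total. We keep either
all odd-numbered or all even-numbered blocks, whichever gives more. Stages in
different kept blocks are more than $\delta$ apart. The result is therefore a
$\lambda$-diverse schedule serving at least $\mathrm{OPT}/(2\Lambda+2)$ stages.
It is found in $(1/\eps)^{O(\ell)}\delta^{O(1/\eps)}|J|^{O(1)}$ time.

If $\delta\ge\sqrt{\log n}$, then $\log\log n\le2\log\delta$, and so
$2\Lambda+2\le g(\ell,\eps)(\log\delta)^\ell$ for a computable function $g$.
This is at most $\delta^\eps$ once $\delta$ is at least a computable threshold
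$\delta_0(\ell,\eps)$. In the remaining case
$\delta<\max\{\delta_0,\sqrt{\log n}\}$, we use part~(c) instead. Then
\[
\bigl((1/\eps)^{\ell}\delta^{1/\eps}\bigr)^{O(\delta)}
=2^{O(\delta(\ell\log(1/\eps)+\eps^{-1}\log\delta))}\le f(\ell,\eps)\cdot n
\]
for a computable function $f$, since $\sqrt{\log n}\,\log\log n=o(\log n)$.
\end{proof}

\section{Application: Matchings, Matroids, and More}\label{sec:examples}

To apply the framework, it suffices to check Assumption~\ref{ass}.

\begin{corollary}
Theorems~\ref{thm:main} and~\ref{thm:windows} apply to the following solution
families:
\begin{enumerate}[(i)]
\item perfect matchings of a graph, common bases of two matroids given by
independence oracles, parity bases of a linear matroid represented over a fixed
finite field, and stable matchings of a stable marriage instance;
\item edge sets of shortest $s$-$t$ paths and of minimum $s$-$t$ cuts, for
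positive integer lengths and capacities;
\item solutions of any $\Pi$ for which \textsc{4-Colored Exact $\Pi$} is solvable
in polynomial time, such as the plurality committees of~\cite{KRZ}.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), polynomial-time algorithms for arbitrary weights are known;
see~\cite{Schrijver} for the first two families and~\cite{IK,ILG} for the other
two.

For (ii), let the graph have $m$ edges. Replace each length or capacity $c(e)$
by the positive number $(2m+1)c(e)-w(e)$. An optimum for the new values is
optimal for $c$ and, subject to this, maximizes $w$.

For (iii), recall that \textsc{4-Colored Exact $\Pi$} asks for a solution with a
prescribed number of elements in each of four color classes. Color the elements
by their weight, try all $O(n^3)$ triples of counts, and return the heaviest
solution found.
\end{proof}

\section{Hardness of Stronger Guarantees}\label{sec:hardness}

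We first show that the factor in Theorem~\ref{thm:main}(a) is optimal.

\begin{theorem}\label{thm:np}
For every $\alpha>1/2$ there is a constant $\ell$ for which the following task
is NP-hard. Given an integer $k$ in unary and a bipartite graph that has $k$
perfect matchings at pairwise distance at least $\ell$, find $k$ perfect
matchings at pairwise distance at least $\alpha\ell$.
\end{theorem}

\begin{proof}
We reduce from \textsc{Independent Set}. Given a graph $H=(V,E)$ and an integer
$h$, subdivide each edge four times to obtain $H'$. Subdividing an edge twice
raises the independence number by exactly one~\cite{Poljak}. So $H$ has an
independent set of size $h$ exactly if $H'$ has one of size $k:=h+2|E|$.

We place the vertices of $H'$ in a product of two trees. The tree $T_1$ has a
root $s$ and, for each $v\in V$, a separate path of length two from $s$ to a
leaf $v$. The tree $T_2$ has a root $t$ with one child for each edge $e=uv$.
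This child has two children $e_u$ and $e_v$. We map each $v\in V$ to $(v,t)$,
and the four subdivision vertices of $e=uv$, in order from $u$ to $v$, to
\[
(u,e_u),\qquad(s,e_u),\qquad(s,e_v),\qquad(v,e_v).
\]
The distance of two such points is the sum of their two tree distances. All tree
distances that occur are $0$, $2$, or $4$. The value $2$ occurs only between a
root and a leaf, and between sibling leaves of $T_2$. Hence the pairs of points
at distance $2$ are exactly
\[
\{(u,t),(u,e_u)\},\qquad\{(u,e_u),(s,e_u)\},\qquad\{(s,e_u),(s,e_v)\},
\]
where $u$ and $v$ are the ends of an edge $e$ in either order. These are the
edges of $H'$. All other pairs have distance at least $4$.

Choose a constant $L$ with $4L+2<\alpha(8L+2)$, and put $\ell:=8L+2$. Replace
each tree edge by a path of length $L$. Direct $T_1$ away from $s$ and $T_2$
towards $t$, and add an arc $(x,y)$ for each of our points $(x,y)$. The
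resulting digraph is acyclic, and its $s$-$t$ paths correspond bijectively to
the points.

Now form a bipartite graph. It has vertices $s^+$ and $t^-$, and two adjacent
vertices $z^-,z^+$ for every other node $z$. Each arc $(y,z)$ gives an edge
$y^+z^-$. Since the digraph is acyclic, the perfect matchings correspond
bijectively to the $s$-$t$ paths. A matching consists of the arcs of its path
and the edges $z^-z^+$ of all nodes off the path.

The paths of two distinct points at distance $D$ differ in $LD+2$ arcs and in
$LD$ nodes. So their matchings have distance $2LD+2$. This is
$4L+2<\alpha\ell$ for adjacent vertices of $H'$, and at least $\ell$ otherwise.
Thus an independent set of size $k$ gives $k$ matchings at pairwise distance at
least $\ell$. Conversely, any $k$ matchings at pairwise distance at least
$\alpha\ell$ give an independent set of size $k$.
\end{proof}

The next bounds are unconditional. They concern algorithms that know the base
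set and access the solutions only through the oracle. They hold even if
arbitrary real weights and an error probability of $1/3$ are allowed. We state
them for distinguishing two cases. They carry over to finding solutions, since
one oracle call tests whether a given set is a solution.

\begin{theorem}\label{thm:oracle}
Consider distinguishing families that contain $k$ sets at pairwise distance at
least $\ell$ from families that do not contain $k'$ sets at pairwise distance at
least $\ell'$.
\begin{enumerate}[(a)]
\item For fixed $0<\alpha\le1$, $k=k'=3$, and $\ell'=\alpha\ell$, this requires
$2^{\Omega(\ell)}$ oracle calls on a base set of size $3\ell$.
\item For every even $\ell\ge20$ and infinitely many $k$, with $k'=k^{2/3}$ and
$\ell'=\ell$, it requires $\Omega(k^{\ell/18-1}/\ell)$ oracle calls on a base
set of size at most $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts we construct a negative instance $\F_0$ and a random family
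$\F_1\supseteq\F_0$ that is a positive instance with probability at least
$0.95$. For each fixed weight function $w$, we bound by some $\pi$ the
probability that $\F_1$ has a larger maximum weight than $\F_0$.

Let the oracle for $\F_1$ repeat the answer for $\F_0$ whenever that answer is
still optimal. An algorithm making at most $Q$ calls then behaves identically
on both families, except with probability at most $Q\pi$. So it rejects $\F_1$
with probability at least $2/3-Q\pi$. By correctness, this probability is at
most $1/3+0.05$. Hence $Q\ge1/(4\pi)$.

\medskip\noindent
\textbf{(a)} Let $\ell$ be large, let $n:=3\ell$, and let $g$ be the largest
integer with $2g<\alpha\ell$. Let $\F_0$ consist of all subsets of $[n]$ of size
at most $g$ or at least $n-g$. Among any three of them, two have distance at
most $2g$. Obtain $\F_1$ by adding a uniformly random set $R$. With probability
at least $0.95$ we have $\ell\le|R|\le2\ell$, and then
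$\{\emptyset,R,[n]\}$ is $\ell$-separated.

Encode sets by vectors $\sigma\in\{-1,1\}^n$. Maximizing the weight then means
maximizing $\sum_u w(u)\sigma_u$. Let $T$ consist of $g$ elements with largest
$|w(u)|$, and let $\theta$ be the smallest of these $g$ values. The family
$\F_0$ contains two vectors that agree with the signs of $w$ on $T$ and are
constantly $1$, respectively $-1$, elsewhere. So its maximum is at least
$\sum_{u\in T}|w(u)|$. If $\theta=0$, no vector does better. Otherwise, the
vector $\sigma$ of $R$ does better only if
\[
\sum_{u\notin T}w(u)\sigma_u\ >\ 2\theta\cdot|\{u\in T:w(u)\sigma_u<0\}|.
\]
By Hoeffding's inequality, the right-hand side is below $\theta g/2$ with
probability at most $e^{-g/8}$. The left-hand side exceeds $\theta g/2$ with
probability at most $e^{-g^2/(8n)}$. Thus we can take $\pi=2^{-\Omega(\ell)}$.

\medskip\noindent
\textbf{(b)} Let $r:=\ell/2+1$, take any integer $q\ge20r^4$, and put $k:=q^9$.
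The base set consists of $q^4$ rows of $q$ elements each. Two $r$-element sets
have distance at least $\ell$ exactly if they share at most one element. Let
$\F_0$ consist of the $r$-element sets that have two elements in a common row.
An $\ell$-separated subfamily uses each such pair at most once. So it has at
most $q^4\binom q2<k^{2/3}$ members.

Obtain $\F_1$ by adding $2k$ independent random sets. Each is formed by choosing
$r$ distinct rows uniformly and one uniform element in each of them. Two such
sets share at least two elements with probability at most
$\binom r2r^2/q^{10}$. The expected number of such pairs is thus at most
$kr^4/q\le k/20$. With probability at least $0.95$ there are at most $k$ of
them. Deleting one set from each then leaves an $\ell$-separated family of at
least $k$ sets.

Suppose that an added set $R$ is heavier than all of $\F_0$, and let $b$ be a
lightest element of $R$. Let $a\in R\setminus\{b\}$, and let $a'\ne a$ lie in
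the row of $a$. Then $(R\setminus\{b\})\cup\{a'\}\in\F_0$, and so
$w(a')<w(b)\le w(a)$. Thus $r-1$ elements of $R$ are the unique heaviest
elements of their rows. This has probability at most $rq^{1-r}$. We can
therefore take
\[
\pi=2k\cdot rq^{1-r}=2rq^{10-r}=2r\,k^{1-\ell/18}.\qedhere
\]
\end{proof}

Finally, each of the two main factors in the size bound of
Theorem~\ref{thm:rep} is needed.

\begin{proposition}\label{prop:size}
There are families all of whose $(k,\ell,\eps)$-representatives have size at
least
\begin{enumerate}[(a)]
\item $\binom{k+r}{r}$, whenever $1\le r\le1/\eps$ is an integer and $r+1$
divides $\ell$;
\item $(8\eps)^{-\ell/4}$, whenever $\ell$ is even and $k\ge1/(2\eps)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(a)} Take $k+r$ disjoint blocks of size $L:=\ell/(r+1)$, and let $\F$
consist of all unions of $r$ blocks. For $S\in\F$, let $A_1,\dots,A_k$ be the
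other blocks. Each has distance $\ell$ from $S$. Every other member of $\F$
contains some $A_i$, and has distance $\ell-2L<(1-\eps)\ell$ from it. So every
representative contains $S$.

\textbf{(b)} Put $\rho:=\ell/2$ and $m:=\lfloor1/(2\eps)\rfloor$. Let $\F$
consist of all $\rho$-element subsets of a set of size $(m+1)\rho$. For
$S\in\F$, partition its complement into $\rho$-element sets $A_1,\dots,A_m$. The
set $\wS$ from Definition~\ref{def:rep} has at most $\eps\rho$ elements in each
$A_i$. Hence $|\wS\cap S|\ge\rho/2$. For a fixed $\wS$, this holds for at most a
$2^\rho(m+1)^{-\rho/2}\le(8\eps)^{\ell/4}$ fraction of all $S\in\F$.
\end{proof}

Taking $r=\ell-1$ and $\eps<1/\ell$ in part~(a) gives the bound for exact
representatives mentioned in the introduction.

\section{Conclusion}

For every problem with linear optimization, diverse solutions can be
approximated with $\ell$ as the only parameter. The lower bounds show that
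neither of the two losses in Theorem~\ref{thm:main}(b) can simply be dropped.

Several questions remain. We do not settle the deterministic complexity of
\textsc{Exact Matching}, which is the reason for randomization in~\cite{KRZ};
our algorithms only avoid that problem. Recent preprints on it
include~\cite{Du,Goel}. We also do not know whether the factor $1/2-\eps$ can be
reached in polynomial time for perfect matchings when $\ell$ is unbounded. By
Theorem~\ref{thm:oracle}(a), this would have to use more than the optimization
oracle. Finally, it is open whether the number $k^{1-\eps}$ in
Theorem~\ref{thm:main}(b) can be raised to $k/g(\ell,\eps)$ for some
function~$g$.

\end{document}
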